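# A direct proof of the stack theorem for graph games

Claude

*Autonomous unpublished manuscript*

## Abstract

Brown and Brown proved that every stack or two-ended stack of weighted coins is equivalent, in every sum of graph games, to a set of freely available coins together with a bonus for the last move. The known proofs first establish several rules for reducing games and then apply them repeatedly. We prove the theorem by one induction, with no reduction rules. The induction treats both kinds of stack at once and also yields the optimal moves. The only general property of games it needs is that changing one payment by δ changes the value by at most |δ|. We include short proofs that the required partitions exist, have unique weights, and can be found in linear time.

## 1. The theorem

### Games

A *game* is a finite rooted tree with a real weight on each edge. Starting at the root, two players alternately move down an edge and collect its weight, until a leaf is reached. Each player maximizes their own total minus the opponent's. The *value* val(g) is this difference for the first player under optimal play.

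In the sum g ⊕ h, a move is a move in one of the two summands. We write g ∼ g′ if val(g ⊕ h) = val(g′ ⊕ h) for every game h. The graph games of [1] are games in this sense, so our equivalences imply those of [1].

Let A = (a₁, …, aₙ) be a sequence of real numbers, viewed as weights of coins. A move takes one coin.

- In the *stack* st(A), a player must take the leftmost remaining coin.
- In the *two-ended stack* tes(A), a player may take the leftmost or the rightmost remaining coin.
- In ⟨a₁, …, aₙ⟩, a player may take any remaining coin. These coins are called *free*.

A *row* is a stack or a two-ended stack. For x ≥ 0, put ev(x) = st(0, x).

### Sequences

Juxtaposition denotes concatenation, and "even" and "odd" refer to length. Put

$$\operatorname{alt}(A)=a_1-a_2+a_3-\cdots .$$

We use the terminology of [1].

- A sequence satisfies *(ASC)* if each of its even prefixes has alt ≤ 0.
- An *ev-sequence* is an even, possibly empty, sequence X satisfying (ASC). Its *weight* is x = −alt(X) ≥ 0.
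- A *slice* is an odd sequence S such that both S and its reverse satisfy (ASC). Its *weight* is s = alt(S).

A *peak* is a triple of consecutive entries a, b, c with a ≤ b ≥ c. A sequence is *U-shaped* if it has no peak. A sequence (s₁, …, sₘ) is *weakly U-shaped* if s₁ ≥ … ≥ sₖ and sₖ₊₁ ≤ … ≤ sₘ for some k with 1 ≤ k ≤ m. In a U-shaped sequence,

$$s_i\le s_{i+1}\quad\text{forces}\quad s_{i+1}<s_{i+2}<\dots<s_m. \tag{1}$$

So a nonempty U-shaped sequence is weakly U-shaped.

Throughout, Sᵢ denotes a slice of weight sᵢ, and X denotes an ev-sequence of weight x.

**Theorem 1 (Brown and Brown).** Let A be a sequence of n ≥ 1 real numbers.

**(a) Equivalence.**

1. If A = S₁⋯Sₘ and (s₁, …, sₘ) is weakly U-shaped, then tes(A) ∼ ⟨s₁, …, sₘ⟩. In this case put x = 0.
2. If A = S₁⋯SₘX with m ≥ 0 and s₁ ≥ … ≥ sₘ, then st(A) ∼ ⟨s₁, …, sₘ⟩ ⊕ ev(x).

**(b) Metric domination.** In either case, suppose m ≥ 1, and let R′ be the row left after a₁ is taken. For every game h,

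$$\bigl|\operatorname{val}(R'\oplus h)-\operatorname{val}(\langle s_2,\dots,s_m\rangle\oplus \operatorname{ev}(x)\oplus h)\bigr|\le a_1-s_1 .$$

The mirror statement holds at the right end of a two-ended stack.

**(c) Sums.** Let g be a sum of rows, each partitioned as in (a). Let t₁ ≥ … ≥ t_N be all the slice weights, and let y be the sum of the numbers x. Then

$$\operatorname{val}(g)=\operatorname{alt}(t_1,\dots,t_N)-(-1)^N y .$$

If N ≥ 1, some available coin lies in a slice of weight t₁, and taking it is optimal. If N = 0, every move is optimal.

**(d) Algorithm.** The sequence A has a partition of type 1 with U-shaped slice weights, and a partition of type 2 with strictly decreasing slice weights. Each can be computed with O(n) arithmetic operations and comparisons. In each case the list (s₁, …, sₘ; x) is uniquely determined by A.

In [1], part (a) is Theorem 2.11, part (b) is Corollary 2.16, part (c) is the discussion following that corollary, and part (d) is Lemma 2.10 together with §§2.17–2.19.

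## 2. Earlier proofs and what is new

The proof in [1] rests on three reduction rules:

- detach a terminal ev-sequence (Proposition 2.1 and Theorem 2.2);
- detach an available coin of maximum weight (Theorem 2.5);
- condense an interior maximum with its two neighbors (Theorem 2.6).

These take four inductive proofs about games, and also use the cancellation law ⟨a, a⟩ ∼ ⟨ ⟩. Part (a) then follows from a further minimal-counterexample argument for each kind of row, with three cases according to the position of a largest coin. Part (b) has a separate proof that uses (a).

Idziaszek [2] also solved sums of rows, by the corresponding "fruitless move", "greedy move" and "fusion" principles, and obtained a one-pass algorithm. My description of [2] is from memory, and no proof below depends on it.

**The new contribution is a proof of (a) and (b) that uses none of the three rules and no cancellation law.** We allow an ev-sequence in the middle of a partition. After a player takes the first coin of the leading slice, one weight adjustment lets the next block absorb the rest of that slice (Lemma 3). The theorem can then serve as its own induction hypothesis. The game argument never has to locate a largest coin of the row, and it does not need plays of h to have a fixed parity.

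Several ingredients are borrowed. Observation (L) below is essentially Lemma 1.3 of [1]. The reply used in our upper bound comes from Proposition 2.1 of [1]. The adjustment by a₁ − s₁ occurs in the proof of Corollary 2.16 of [1], where it is used after the theorem has been proved. Taking all odd-numbered coins is the classical strategy for coins in a row [3]. The algorithm in Section 5 is the fusion algorithm of [2].

The reduction rules of [1] also apply to some graphs that are not paths. Those extensions are not part of Theorem 1 and are not reproved here.

## 3. Two lemmas on sequences

Let S be an odd sequence with alt(S) = s. Write S = PE with P odd and E even. The reverse of E has alternating sum s − alt(P). Hence

$$S\text{ is a slice}\iff\text{its even prefixes have alt}\le 0\text{ and its odd prefixes have alt}\ge s. \tag{2}$$

In particular, the first entry of a slice is at least its weight.

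To *fold* three consecutive entries a, b, c is to replace them by the single entry a − b + c.

**Lemma 2.**

1. Folding three entries of a slice gives a slice of the same weight. The same holds for ev-sequences.
2. If E is an ev-sequence and W satisfies (ASC), then EW satisfies (ASC).
3. If P, Q are slices with weights p ≤ q, then PQ is an ev-sequence of weight q − p.
4. If P, Q, T are slices with weights p ≤ q ≥ t, then PQT is a slice of weight p − q + t.
5. The reverse of an ev-sequence of weight 0 is an ev-sequence of weight 0.

*Proof.*

1. A fold deletes two consecutive terms from the list of alternating sums of prefixes. It preserves the total, the other terms, and the parities of their indices. Apply (2) or the definition of an ev-sequence.
2. An even prefix of EW is a prefix of E, or is E followed by an even prefix of W.
3. An even prefix of PQ is a prefix of P, or is P followed by an odd prefix of Q. In the second case its alternating sum is at most p − q ≤ 0, by (2).
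4. By items 3 and 2, (PQ)T satisfies (ASC). By symmetry, so does its reverse.
5. Write the sequence as EE′ with both parts even. The reverse of E′ has alternating sum −alt(E′) = alt(E) ≤ 0. ∎

A *layout* of a possibly empty row is a partition of its sequence into *blocks*

$$S_1\cdots S_k\;X\;S_{k+1}\cdots S_m,\qquad s_1\ge\dots\ge s_k,\quad s_{k+1}\le\dots\le s_m,$$

where 0 ≤ k ≤ m. For a stack we require k = m, and for a two-ended stack we require x = 0. The *weights* of the layout are (s₁, …, sₘ; x).

Both kinds of partition in Theorem 1(a) are layouts, with X empty for type 1. By Lemma 2(5), the reverse of a layout of a two-ended stack is again a layout. This justifies our appeals to symmetry.

**Lemma 3 (absorption).** Suppose a row has a layout with k ≥ 1. Remove its first coin a₁, and lower the next coin, if there is one, by a₁ − s₁ ≥ 0. The resulting row has a layout with weights (s₂, …, sₘ; x).

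*Proof.* If S₁ is a single coin, then a₁ − s₁ = 0, and we simply delete S₁.

Otherwise the new sequence is

$$(s_1-a_1+a_2,\;a_3,\dots,a_n).$$

It is obtained from the old one by putting an extra entry s₁ in front and folding the first three entries. Before folding, join the first three blocks into one:

- If k ≥ 2, then (s₁)S₁S₂ is a slice of weight s₂, by Lemma 2(4).
- If k = 1, then (s₁)S₁X is an ev-sequence of weight x, by Lemma 2(3) and 2(2).

This gives a layout with the required weights. The fold takes place inside the joined block, so by Lemma 2(1) it preserves the layout and its weights. ∎

For example, (3, 9, 8)(1)(5) has slice weights 2, 1, 5. Removing the 3 and lowering the 9 by 3 − 2 gives (8, 8, 1)(5), with slice weights 1, 5.

## 4. The induction

Let valₓ(g) be the value of g when the player who is left without a move pays the opponent a fine x. Thus val₀ = val. If g has no move, then valₓ(g) = −x. Otherwise valₓ(g) is the largest *outcome* w − valₓ(g′) of a move, where w is the weight of the move and g′ is the position it leaves.

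We use the following observation.

> **(L)** Changing the weight of one coin, or the fine, by δ changes the value by at most |δ|.

Indeed, the legal plays stay the same, and the result of each changes by at most |δ|.

It follows that taking a free coin s is at least as good as taking a free coin t ≤ s. The immediate gain is larger by s − t, and the two remaining positions differ only by s − t in the weight of one coin.

**Proposition 4.** Let R be a row with a layout of weights (s₁, …, sₘ; x), and let F = ⟨s₁, …, sₘ⟩. For every game h,

$$\operatorname{val}(R\oplus h)=\operatorname{val}_x(F\oplus h).$$

*Proof.* Use induction on the number of coins in R plus the height of the tree h. Put v = valₓ(F ⊕ h). Outcomes in R ⊕ h are computed with val, and outcomes in F ⊕ h with valₓ. By induction, each move in h has the same outcome in the two games.

When they are defined, write R′ for R without a₁, R″ for R without a₁ and a₂, and F′ for F without s₁.

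**Lower bound.** Suppose first that F ⊕ h has a move. If a move in h is optimal there, the same move achieves v in R ⊕ h. Otherwise it is optimal to take a heaviest free coin. By the ordering of the weights and by symmetry, we may assume that k ≥ 1 and that this coin is s₁. Lemma 3, (L) and induction give

$$\operatorname{val}(R'\oplus h)\le \operatorname{val}_x(F'\oplus h)+(a_1-s_1).$$

So taking a₁ has outcome

$$a_1-\operatorname{val}(R'\oplus h)\ \ge\ s_1-\operatorname{val}_x(F'\oplus h)=v.$$

If F ⊕ h has no move, then h has no move, R consists of X alone, and v = −x. The first player can take all the odd-numbered coins of X. In a stack this is forced. In a two-ended stack she always faces an interval of even length, which has an odd-numbered end. She obtains alt(X) = v.

**Upper bound.** If R ⊕ h has no move, both sides are 0. Moves in h have outcome at most v. By symmetry, it remains to show that taking a₁ has outcome at most v. Let B be the first nonempty block.

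If B is a single coin, then a₁ = s₁, and deleting B leaves a layout of R′. By induction, taking a₁ has the same outcome as taking s₁ in F ⊕ h, which is at most v.

Otherwise δ = a₂ − a₁ ≥ 0, by (ASC) for B. The opponent can reply by taking a₂, so the outcome is at most −δ + val(R″ ⊕ h). It suffices to show that

$$\operatorname{val}(R''\oplus h)\le v+\delta. \tag{3}$$

- Suppose B has at least three entries. Lowering the first coin of R″ by δ gives the row obtained from R by folding a₁, a₂, a₃. By Lemma 2(1), this shorter row has a layout with the same weights as that of R. Induction and (L) give (3).
- Suppose B has two entries. Then B = X and δ = x, and R″ has a layout with weights (s₁, …, sₘ; 0). Induction and (L) give val(R″ ⊕ h) = val₀(F ⊕ h) ≤ v + x, which is (3). ∎

### Proof of Theorem 1(a)–(c)

Apply Proposition 4 to the stack ev(x), with m = 0. For every game h it gives

$$\operatorname{val}(\operatorname{ev}(x)\oplus h)=\operatorname{val}_x(h). \tag{4}$$

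If every play of h has r moves, the right side is val(h) − (−1)ʳx. This is the property that defines ev(x) in [1].

Part (a) is Proposition 4 combined with (4). Part (b) follows from Lemma 3, (L), Proposition 4 and (4).

For (c), replace every row by its equivalent from (a). By (4), the summands ev(x) together change the value by −(−1)ᴺy. Greedy play is optimal among the free coins and gives alt(t₁, …, t_N). This proves the formula.

Suppose N ≥ 1. In each row containing a slice, the largest slice weight occurs at an available end. So some available coin lies in a slice of weight t₁. Apply (b) to its row and (a) to the other rows. Taking this coin has outcome at least

$$t_1-\bigl(\operatorname{alt}(t_2,\dots,t_N)-(-1)^{N-1}y\bigr)=\operatorname{val}(g).$$

Suppose N = 0, and take the top coin of any stack st(X). By (a) and (4), the other stacks can be replaced by a fine of y − x. Play in the chosen stack is then forced, so the outcome is alt(X) − (y − x) = −y = val(g). ∎

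## 5. Finding the partitions

This section proves Theorem 1(d). It involves no games.

**Type 1: existence and running time.** Read A from left to right, keeping a list of slices. Store each slice by its weight and right endpoint. For each entry aᵢ:

1. Append the one-entry slice (aᵢ) to the list.
2. While the list has at least three slices and the last three weights satisfy p ≤ q ≥ t, join these three slices into one of weight p − q + t.

By Lemma 2(4), every item in the list is a slice. Each operation can create a peak only in the last three weights, so the final weight sequence is U-shaped. There are n appends. Each join shortens the list by two, so there are fewer than n/2 joins. The running time is O(n).

**Type 1: uniqueness.** Call a fold at a peak a *fusion*. We use the standard diamond argument. The results of two different fusions of one sequence are equal, or become equal after one more fusion each:

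- Fusions of disjoint peaks commute.
- Peaks sharing two entries form a segment (a, b, b, c). Both fusions give (a, c).
- Peaks sharing one entry form a segment a ≤ b ≥ c ≤ d ≥ e. Either fusion turns this segment into a peak, since a − b + c ≤ c and c − d + e ≤ c. A second fusion gives a − b + c − d + e in both cases.

By induction on length, every way of fusing a sequence until no peak remains gives the same result.

A slice with at least three entries has a peak, because each end entry is at most its neighbor, so the maximum is attained in the interior. By Lemma 2(1), every slice can therefore be fused down to its weight. Thus, if A = S₁⋯Sₘ, then A can be fused down to (s₁, …, sₘ). When this sequence is U-shaped, it is the unique final result.

**Type 2.** Choose M > Σ|aᵢ|, and let A⁺ be A with the entry −M appended. We show that type 2 partitions of A with strictly decreasing slice weights correspond exactly to partitions of A⁺ into slices with U-shaped weights. Note that every segment of A has alternating sum greater than −M.

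Suppose A = S₁⋯SₘX with s₁ > … > sₘ. By (2), X followed by −M is a slice. Its weight −x − M is less than every sᵢ. This gives a partition of A⁺ with strictly decreasing, hence U-shaped, weights.

Conversely, take a partition of A⁺ into slices with U-shaped weights. Its last slice consists of an ev-sequence X followed by −M. The weight −x − M of this slice is less than all the other weights. By (1), the weights are strictly decreasing. Deleting −M gives the required partition of A.

Existence, the time bound and uniqueness for type 2 now follow from type 1 applied to A⁺. This completes the proof of Theorem 1. ∎

**Pizzas.** The quadratic algorithm of [1] follows as before. Each of the n first moves in a pizza leaves a two-ended stack. Its slice weights can be found in O(n) steps, and sorted in O(n) steps by merging two monotone lists. Part (c) gives its value. So the value of the pizza and an optimal first move can be found in O(n²) steps.
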